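\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{{\bf C}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\Af}{{\bf A}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ii}{{\rm i}}
\newcommand{\Ell}{\widehat{Ell}}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
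\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond log-terminal singularities]{Elliptic genera and stringy $E$-functions beyond log-terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The singular elliptic genus and the stringy $E$-function can be written down on any log resolution with no discrepancy equal to $-1$. We show that the $E$-function, and with it the $q^0$-term of the elliptic genus, is the same for all such resolutions that have a relatively anti-ample effective divisor supported on the boundary. There is no restriction on the dimension, and the singularities need not be log-terminal. This answers a question of Veys for projective resolutions of $\QQ$-factorial varieties. Independence of the full elliptic genus is obtained under additional hypotheses.
\end{abstract}

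\maketitle

\section{Introduction}

This paper is about a remark that follows the main theorem of Borisov and Libgober in \cite{BL2}. Let $Z$ be a normal projective variety and $D$ a $\QQ$-divisor with $K_Z+D$ $\QQ$-Cartier. On a log resolution $\pi:Y\to Z$ write $K_Y=\pi^*(K_Z+D)+\sum_i(a_i-1)E_i$. The singular elliptic genus is
\begin{equation}\label{ell}
\Ell_Y(Z,D;z,\tau)=\int_Y
\prod_l\frac{(\frac{y_l}{2\pi\ii})\theta(\frac{y_l}{2\pi\ii}-z)\theta'(0)}{\theta(-z)\theta(\frac{y_l}{2\pi\ii})}
\prod_i\frac{\theta(\frac{E_i}{2\pi\ii}-a_iz)\theta(-z)}{\theta(\frac{E_i}{2\pi\ii}-z)\theta(-a_iz)},
\end{equation}
with $\theta$ the Jacobi theta function and $y_l$ the Chern roots of $Y$. For log-terminal singularities, that is when all $a_i>0$, it does not depend on $Y$ (\cite[\S3]{BL2}; cf. also \cite{Wang}, \cite{BL3}). The remark is that \eqref{ell} makes sense as soon as all $a_i$ are nonzero. We call such a resolution \emph{non-resonant}.

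One is led to ask whether two non-resonant resolutions give the same answer. The proof in \cite{BL2} follows a chain of blowups and blowdowns, and divisors with $a_i=0$ may occur in the middle of the chain. The first arXiv version of \cite{BL2} proposed to get around them by perturbing $D$ and taking a limit, but this limit need not return the unperturbed value (Remark \ref{limit}). The difficulty is already present at $q=e^{2\pi\ii\tau}=0$, where \eqref{ell} becomes a specialization of Batyrev's stringy $E$-function \cite{Ba}. For the $E$-function the problem is Question (I) of Veys \cite[0.3]{Ve2}. He settled it for resolutions that factor through a relative log minimal model, and for those that factor through the blowup of the singular locus. Surfaces were treated by Veys \cite{Ve1} and, for the elliptic genus, by Waelder \cite{Wae}.

We prove independence for \emph{polarized} resolutions, those that are blowups of an ideal whose zero set is the image of $\bigcup E_i$. Hironaka's resolutions are of this kind, and so is every projective log resolution of a $\QQ$-factorial variety. Our main result, Theorem \ref{main}, says that \emph{any two polarized non-resonant resolutions, in any dimension, give the same stringy $E$-function and the same elliptic genus at $q=0$}. We do not obtain the higher coefficients in $q$ in this generality. They are shown to agree when the two resolutions principalize a suitable common ideal, which includes the log-terminal case, and for some Calabi--Yau pairs.

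The proof of Theorem \ref{main} does not use factorization. We attach to the arcs of $Z$ a bigraded vector space $M$, a kind of Borel--Moore homology, whose character ought to be the $E$-function. Outside the log-terminal case the graded pieces of $M$ may be infinite-dimensional, so this character has no direct meaning. However, each $E_i$ gives an operator $\xi_i$ on $M$ of bidegree $(-a_i,-a_i)$, and all these operators commute, including those from different resolutions. The Koszul complex of the operators from one polarized resolution has finite-dimensional homology, with character
$$
E_Y(Z,D;u,v)\prod_i\bigl(1-(uv)^{-a_i}\bigr).
$$
The theorem follows by computing the Koszul complex of both sets of operators in two ways.

Several ingredients come from elsewhere. The finite-dimensional models of arc spaces are Drinfeld's \cite{Dr}, and multiplication by letting points collide goes back to Beilinson and Drinfeld \cite{BD}. Budur \cite{Bu} has recently constructed a product of this type on the loop cohomology of a smooth affine variety. Filtrations of contact loci defined by a relatively ample divisor appear in \cite{BFLN}, and our use of finite generation is modelled on the picture of symplectic cohomology in \cite{GP}.

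Section \ref{prelim} recalls what we need about resolutions, cycles and motives. Section \ref{results} states the theorem and contains the results on the elliptic genus. In Section \ref{cycles} we define specialization of cycles of arcs on a singular variety and compute it on a resolution. In Section \ref{fusion} we construct $M$ and the operators and prove the theorem.

\section{Preliminaries}\label{prelim}

\subsection{Log resolutions}
A \emph{pair} $(Z,D)$ consists of a normal complex variety of dimension $n$ and a $\QQ$-divisor such that $K_Z+D$ is $\QQ$-Cartier. A \emph{log resolution} is a proper birational morphism $\pi:Y\to Z$, with $Y$ smooth, such that the union $E=\bigcup_{i\in I}E_i$ of the exceptional locus and $\pi^{-1}(\Supp D)$ is a simple normal crossing divisor. We put $\Sigma=\pi(E)$, so that $E=\pi^{-1}(\Sigma)$. The numbers $a_i$ are defined as in the introduction, and $E_J^\circ=\bigcap_{j\in J}E_j\setminus\bigcup_{i\notin J}E_i$.

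\begin{definition}
A log resolution is \emph{non-resonant} if all $a_i\ne0$. It is \emph{polarized} if $-\sum N_iE_i$ is $\pi$-ample for some integers $N_i>0$.
\end{definition}

After multiplying the $N_i$ by a large integer, a polarized resolution is the blowup of an ideal $\fa\subset\cO_Z$ with zero set $\Sigma$, and $\fa\cO_Y=\cO_Y(-\sum N_iE_i)$. A composition of blowups with centers over $\Sigma$ is polarized. If $Z$ is $\QQ$-factorial, every projective log resolution is polarized \cite[Lemma 2.62]{KM}.

\subsection{Families of cycles and motives}\label{motives}
All cycles have rational coefficients, and all fields and rings contain $\CC$. Let $X$ be a separated scheme of finite type, and let $\Lambda$ be a discrete valuation ring with fraction field $K$ and residue field $K_0$. Taking the special fiber of the closure defines the \emph{specialization} $\spe$ from cycles on $X_K$ to cycles on $X_{K_0}$. It preserves dimension and commutes with flat pullback, closed embeddings and exterior products \cite[20.3]{Fu}.

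Suppose we have a group of cycles over each field, with specialization maps. A \emph{family} over a scheme $S$ of finite type assigns a cycle to each point of $S$, compatibly with specialization along every morphism $\Spec\Lambda\to S$. A family is determined by its values at the generic points, and families form a presheaf. For $s$-dimensional cycles on $X$ this is the presheaf $z(X,s)$ of relative cycles of \cite{SV}.

The category $DM$ of effective rational motives over $\CC$ is the $\Af^1$-localization of the derived category of sheaves of $\QQ$-vector spaces for the $h$-topology \cite[4.1]{Vo}. So every presheaf of $\QQ$-vector spaces gives an object of $DM$. A short sequence that is exact locally for proper surjective covers gives a distinguished triangle. We use the following facts.

\begin{itemize}
\item[(M1)] The object $z(X,0)$ is the motive with compact support $M^c(X)$, which is geometric. The exterior product $M^c(X)\otimes M^c(X')\to M^c(X\times X')$ is an isomorphism, and $M^c(\Af^1)=\QQ(1)[2]$ \cite[4.1]{Vo}.
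\item[(M2)] If $X'\to X$ is a torsor under a vector bundle of rank $e$, then pullback $z(X,s)\to z(X',s+e)$ is an isomorphism in $DM$ for $s\ge0$. This follows from homotopy invariance and localization (\cite[\S8]{FV}, \cite[\S4]{SV}).
\item[(M3)] There is a homological functor $H_*$ from geometric motives to mixed Hodge structures, compatible with tensor products, which takes $M^c(X)$ to the Borel--Moore homology of $X$. For smooth $X$ the latter is identified with cohomology by Poincar\'e duality (\cite{Hu}, \cite[4.3]{Vo}).
\end{itemize}

\subsection{Placid schemes}\label{placid}
We call a scheme \emph{placid} if it is a limit $X=\varprojlim X^{(m)}$ of schemes of finite type whose transition maps are torsors under vector bundles. A \emph{cylinder} is the preimage of a locally closed subscheme of some $X^{(m)}$, and is again placid. A \emph{stable point} is the generic point of an irreducible cylinder. A \emph{cycle} is a finite combination of stable points, and its specialization is computed at any sufficiently high level $m$.

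A morphism $X'\to X$ of placid schemes is \emph{smooth} if each $X'\to X^{(m)}$ is formally smooth. Maps from affine schemes to $X'^{(m')}$ lift to $X'$, so the induced maps $X'^{(m')}\to X^{(m)}$ are then smooth. Hence specialization commutes with smooth pullback. Applied to the identity, this shows that specialization does not depend on the presentation of $X$.

We also use the following standard fact \cite[\S4]{DL}.
\begin{itemize}
\item[(A)] In the arc space of a smooth variety, the codimension of the set of arcs on which a given nonzero ideal has order at least $j$ tends to infinity with $j$.
\end{itemize}

\section{Independence of the resolution}\label{results}

Here we state the main theorem and explain what is obtained for the elliptic genus. We write $E(X;u,v)$ for the Hodge--Deligne polynomial of a variety $X$.

\begin{definition}
For a non-resonant log resolution $Y$ of a pair $(Z,D)$, put
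$$
E_Y(Z,D;u,v)=\sum_{J\subset I}E(E_J^\circ;u,v)\prod_{j\in J}\frac{uv-1}{(uv)^{a_j}-1}.
$$
\end{definition}

For projective $Z$, the Riemann--Roch calculation of \cite[Proposition 3.9]{BL2} uses only $a_i\neq0$. With $y=e^{2\pi\ii z}$ and the normalization \eqref{ell}, it gives
\begin{equation}\label{qzero}
\Ell_Y(Z,D)\big|_{q=0}=(1-y)^{-n}E_Y(Z,D;y,1).
\end{equation}

\begin{theorem}\label{main}
Let $(Z,D)$ be any pair, and let $Y$ and $Y'$ be polarized non-resonant log resolutions. Then
$$
E_Y(Z,D;u,v)=E_{Y'}(Z,D;u,v).
$$
If $Z$ is projective, then $\Ell_Y(Z,D)$ and $\Ell_{Y'}(Z,D)$ agree at $q=0$.
\end{theorem}

The proof occupies Sections \ref{cycles} and \ref{fusion}. The following special case is immediate.

\begin{corollary}
If $Z$ is $\QQ$-factorial, then the stringy $E$-function, $\chi_y$-genus and Euler number of $(Z,D)$ are the same for all projective log resolutions with no discrepancy equal to $-1$.
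\end{corollary}

\begin{remark}\label{limit}
The theorem does not follow by perturbing $D$. Take three concurrent lines in ${\bf P}^2$, and let $D=-L_1+3L_2$ and $H=L_1+L_2+L_3$. The common point contributes $-\frac14$ to the stringy Euler number of $({\bf P}^2,D)$. Its contribution for $D+\epsilon H$, computed on the blowup, is
$$
-\frac1{3\epsilon}\Bigl(\frac1{2-\epsilon}-\frac1{2+\epsilon}+\frac1{1-\epsilon}-1\Bigr),
$$
which tends to $-\frac12$. All other contributions are continuous at $\epsilon=0$.
\end{remark}

A perturbation does work, and gives the whole elliptic genus, if it is supported on the boundary of both resolutions. The next proposition is the elliptic version of Veys's partial answer \cite[\S5]{Ve2}, and its proof uses the idea of \cite{BL2}. The case $\fb=\cO_Z$ is the theorem of Borisov and Libgober.

\begin{proposition}\label{common}
Let $Z$ be projective, and let $\fb\subset\cO_Z$ be a nonzero ideal that vanishes wherever $(Z,D)$ is not log-terminal. Then $\Ell_Y(Z,D;z,\tau)$ is the same for all non-resonant log resolutions on which $\fb$ becomes the ideal of a divisor supported on $E$.
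\end{proposition}

\begin{proof}
By Hironaka's theorem and weak factorization (\cite{AKMW}, in the form \cite[Theorem 1.7.1]{Ve2}), two such resolutions $Y$ and $Y'$ are joined by blowups and blowdowns whose centers have normal crossings with the boundary. Every model in the chain dominates $Y$ or $Y'$, so $\fb$ is invertible on it.

On each model replace $a_i$ in \eqref{ell} by $a_i+\epsilon\ord_{E_i}\fb$. If $a_i=0$ then $\ord_{E_i}\fb>0$, so these numbers are nonzero for small $\epsilon\ne0$. They transform under blowups as log discrepancies do. The blowup calculation in the proof of \cite[Theorem 3.2]{BL2} needs nothing more, so the perturbed integral is constant along the chain. On $Y$ and $Y'$ it is continuous at $\epsilon=0$.
\end{proof}

In some cases modularity recovers the whole genus from Theorem \ref{main}.

\begin{proposition}\label{cy}
Let $Z$ be projective with $K_Z+D\sim0$, and let $n\le11$ or $n=13$. Then $\Ell_Y(Z,D;z,\tau)$ is the same for all polarized non-resonant log resolutions for which $\theta(z)^n\Ell_Y(Z,D;z,\tau)$ is holomorphic in $z$.
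\end{proposition}

\begin{proof}
By \cite[Proposition 3.10]{BL2} and the hypothesis, $(\theta(z)/\theta'(0))^n\Ell_Y$ is a weak Jacobi form of weight $0$ and index $n/2$. For these $n$ such a form is determined by its $q^0$-term \cite{BL1}.
\end{proof}

\begin{remark}
We do not know whether the full elliptic genera agree under the hypotheses of Theorem \ref{main} alone. Our argument passes through mixed Hodge structures, which see only the $q^0$-term. We make no claim about resolutions that are not polarized, beyond Proposition \ref{common}.
\end{remark}

\section{Cycles on spaces of arcs}\label{cycles}

We shall define a specialization of cycles of arcs on $Z$ that refers to no resolution. To leading order it agrees with ordinary specialization on every polarized resolution.

Fix $Y$ and $Y'$ as in Theorem \ref{main}, with ideals $\fa$ and $\fa'$. Both $E$-functions satisfy inclusion--exclusion for open covers of $Z$. We may therefore assume that $Z$ is affine and that $r(K_Z+D)$ is principal for some $r>0$.

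Embed $Z$ in $\Af^{n+l}$ with coordinates $(x,w)$, and choose $f=(f_1,\dots,f_l)$ in the ideal of $Z$ such that the matrix $J=\partial f/\partial w$ is generically invertible on $Z$. Choose a polynomial $h=h_0\det J$ that is not identically zero on $Z$ and vanishes on $\Sigma$, on $\Sigma'$ and on the other components of $\{f=0\}$. Put
$$
\Delta=\dv(dx_1\wedge\dots\wedge dx_n)+D,\qquad U=Z_{\rm reg}\setminus\Supp D.
$$
Then $r\Delta=\dv\psi$ for a rational function $\psi$ that is invertible where $h\neq0$.

A \emph{marked variety} is a smooth variety $B$ with a finite list, possibly empty, of regular functions $\varepsilon_\nu$. We regard them as points of a line with coordinate $t$, and put $p_B=\prod_\nu(t-\varepsilon_\nu)$. For a monic $p\in R[t]$ let $\cO_p=\varprojlim R[t]/p^m$. The element $p$ is not a zero divisor in $\cO_p$.

\begin{definition}
An $R$-point of $\cZ_{B,d}$ consists of $b\in B(R)$, a monic $p'\in R[t]$ of degree $d$, and $\gamma\in Z(\cO_p)$, where $p=p_Bp'$, such that $h(\gamma)\in p'\cO_p^\times$. The \emph{center} $\cX_{B,d}\subset\cZ_{B,d}$ is the closed subscheme where $p'$ divides $p_B^d$. If $B$ is a point with no marking we write $\cZ_d$, and $\cU_d\subset\cZ_d$ is the open subscheme where $\gamma$ lands in $U$.
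\end{definition}

Thus a point of the center is a collection of arcs, one at each distinct marked point, on which $h$ has total order $d$. A general point of $\cZ_{B,d}$ has further arcs at the unmarked roots of $p'$. Deleting a repeated marked point does not change these schemes.

The next lemma is a variant of \cite[\S3.1]{Dr}.

\begin{lemma}\label{newton}
For $m\ge3$, the data $(b,p',x\bmod p^m,w\bmod p^2)$ of points of $\cZ_{B,d}$ form a scheme $\cZ_{B,d}^{(m)}$ of finite type. Given these data, the rest of $x$ is arbitrary and determines $w$. In particular, $\cZ_{B,d}$ is placid.
\end{lemma}

\begin{proof}
The condition on $h(\gamma)$ depends only on $\gamma\bmod p^2$. When it holds, $h(\gamma)$ is not a zero divisor, so $\gamma$ lies in $Z$ if and only if $f(\gamma)=0$. Write $w=\bar w+p^2\eta$ with $\deg\bar w<2\deg p$, and evaluate $J$ at $(x,\bar w)$. The matrix $pJ^{-1}$ is a unit multiple of $p_Bh_0\,{\rm adj}(J)$, so its entries lie in $\cO_p$. By Taylor's formula $f(x,w)=f(x,\bar w)+p^2J\eta+p^4Q(\eta)$, with $Q$ polynomial. The equation $f=0$ becomes
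$$
\eta=-p^{-3}(pJ^{-1})f(x,\bar w)-p\,(pJ^{-1})Q(\eta).
$$
It has a solution if and only if $p^3$ divides $p_Bh_0\,{\rm adj}(J)f(x,\bar w)$, and the solution is then unique, by contraction. This condition involves only $x\bmod p^3$.
\end{proof}

For coprime $p_1,p_2$ we have $\cO_{p_1p_2}=\cO_{p_1}\times\cO_{p_2}$. On the open set where the two polynomials $p$ are coprime we therefore get a map
$$
\nu:(\cZ_{B_1,d_1}\times\cZ_{B_2,d_2})_{\rm disj}\to\cZ_{B_1\times B_2,\,d_1+d_2}.
$$
At each level it is a base change of the multiplication of coprime monic polynomials, so it is \'etale.

For a stable point $P$ of $\cZ_{B,d}$ whose closure comes from $P^{(m)}\subset\cZ^{(m)}_{B,d}$, put
$$
\kappa(P)=nm\deg p-\deg\gamma^*\Delta-\dim P^{(m)}\ \in\tfrac1r\ZZ.
$$
This does not depend on $m$. The function $\deg\gamma^*\Delta$ is locally constant on $\cZ_{B,d}$. Indeed, for large $e$ the functions $h^e\psi$ and $h^e/\psi$ are regular, and their colengths in $\cO_p$ are upper semicontinuous with constant sum. Hence $\kappa$ is preserved by specialization and by $\nu^*$, and it is additive in products.

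Let $\phi$ and $\phi'$ denote the total orders of $\fa$ and $\fa'$ on the arcs at the marked points. They are upper semicontinuous on $\cZ_{B,d}$, since $\phi\ge j$ means that $\cO_p/(\fa(\gamma),p_B^j)$ has length at least $j$.

We now bring in the resolution. Let $\hat Y\to Y$ be the $\Gm^I$-torsor of trivializations of the bundles $\cO(E_i)$. Their canonical sections give a map $(s_i):\hat Y\to\Af^I$, which is smooth because $E$ has normal crossings. Let $k=(k^\nu)$ assign a vector in $\ZZ_{\ge0}^I$ to each marked point of $B$, and put
$$
g_i=\prod_\nu(t-\varepsilon_\nu)^{k_i^\nu},\qquad a(k)=\sum_ia_i\deg g_i,\qquad N(k)=\sum_iN_i\deg g_i.
$$
The equations $s_i=g_i$ define $Y_k\subset\hat Y\times B\times\Af^1$. It is smooth over $B\times\Af^1$, and its relative tangent bundle is the pullback of $T_Y(-\log E)$. A section of $Y_k$ over $\cO_p$ is the same as a map $\gamma:\Spec\cO_p\to Y$ with $\gamma^*E_i=\dv g_i$ for all $i$.

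Let $\cC_k$ be the scheme of sections of $Y_k$ over $\cO_{p_B}$. It is placid and smooth over $B$, the level $m$ being the scheme of sections modulo $p_B^m$. Its fibers over $B$ are products of contact loci of $E$. Let $\cY_{k,d}$ be defined like $\cZ_{B,d}$, with $\gamma$ a section of $Y_k$ over $\cO_p$.

\begin{lemma}\label{contact}
{\rm (a)} Let $\Omega\subset\cZ_{B,d}$ be the open cylinder where $\cO_p/\fa(\gamma)$ has length at most $N(k)$. Then $\cY_{k,d}$ is a closed cylinder in $\Omega$.

{\rm (b)} The restriction map $\rho:\cY_{k,d}\to\cC_k$ is smooth.

{\rm (c)} At the generic points of $\cY_{k,d}$ we have $\kappa=a(k)-\dim B$. The scheme $\cU_d$ is smooth, with $\kappa=0$ at its generic points.
\end{lemma}

\begin{proof}
(a) Put $g=\prod g_i^{N_i}$. The condition $\fa(\gamma)\subset g\cO_p$ is given by finitely many equations, and in $\Omega$ it forces $\fa(\gamma)=g\cO_p$. Since $g$ is not a zero divisor, $\gamma$ then lifts uniquely to the blowup $Y$, and $\sum N_i\gamma^*E_i=\dv g$. The equalities $\gamma^*E_i=\dv g_i$ now hold if and only if each finite flat scheme $\dv g_i$ maps into $E_i$. This is again given by finitely many equations.

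(b) Let $R\to\bar R$ be a square-zero extension. Take an $\bar R$-point of $\cY_{k,d}$, together with a lift to $R$ of $b$ and of $\gamma\bmod p_B^m$. Lift $p'$ arbitrarily. The map from $\cO_p$ to the fiber product of $\bar\cO_p$ and $R[t]/p_B^m$ over $\bar R[t]/p_B^m$ is surjective with square-zero kernel. As $Y_k$ is smooth, $\gamma$ has a lift with the prescribed jet. Division with remainder gives $h(\gamma)=\omega\,(p'(1+\delta_1)+\delta_0)$, where $\omega$ is a unit, $\delta_0$ and $\delta_1$ vanish over $\bar R$, and $\deg\delta_0<d$. Replacing $p'$ by $p'+\delta_0$ does not change $\cO_p$, and gives the required $R$-point.

(c) By (b), $\cY_{k,d}$ is smooth over $B$. A deformation of $\gamma$ determines that of $p'$, so the relative tangent space at a point is the free $\cO_p$-module $\gamma^*T_Y(-\log E)$. As a logarithmic form, $dx_1\wedge\dots\wedge dx_n$ has divisor $\pi^*\Delta+\sum a_iE_i$. Hence $dx$ embeds this module in $\cO_p^n$ with colength $\deg\gamma^*\Delta+a(k)$. By (a) and Lemma \ref{newton}, for large $m$ the kernel of the projection to level $m$ is $p^m\cO_p^n$. The dimension at level $m$ is therefore
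$$
\dim B+nm\deg p-\deg\gamma^*\Delta-a(k).
$$
The arguments for (b) and (c) also apply to $U$, with no divisor and no marked points. This gives the statement about $\cU_d$.
\end{proof}

Part (a) is where the polarization is used.

\begin{definition}
An \emph{arc cycle} on $B$ over a field $K$ is a sequence $\alpha=(\alpha_d)_{d\ge0}$ of cycles on the centers $(\cX_{B,d})_K$. Its \emph{saturation} is the sequence of cycles
$$
\tilde\alpha_d=\sum_{j\le d}\overline{\nu\bigl((\alpha_j\times[\cU_{d-j}])_{\rm disj}\bigr)}\quad\text{on }(\cZ_{B,d})_K.
$$
Its \emph{specialization} is the arc cycle whose $d$-th term consists of the components of $\spe(\tilde\alpha_d)$ that lie in the center.
\end{definition}

Note that $\nu$ identifies the points of $(\cX_{B,j}\times\cZ_{d-j})_{\rm disj}$, together with their residue fields, with the points of $\cZ_{B,d}$ at which exactly $j$ roots of $p'$ are marked. If $B$ has no marked points, arc cycles are ordinary cycles on $B$.

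\begin{lemma}\label{sp}
{\rm (a)} Saturation commutes with specialization.

{\rm (b)} Let $\alpha$ and $\beta$ be arc cycles on $B_1$ and $B_2$. Over the open subset of $B_1\times B_2$ where the two sets of marked points are disjoint, $\spe(\alpha\times\beta)=\spe\alpha\times\spe\beta$.

{\rm (c)} Specialization of arc cycles preserves $\kappa$ and does not decrease $\phi$ or $\phi'$. It commutes with restriction to open subsets of $B$ and with inclusion of smooth closed subvarieties.
\end{lemma}

\begin{proof}
We have $\nu^*[\cU_{d_1+d_2}]=[\cU_{d_1}]\times[\cU_{d_2}]$, and \'etale pullback commutes with closure. Hence, on the domain of $\nu$,
\begin{equation}\label{fact}
\nu^*\,\widetilde{(\alpha\times\beta)}_{d_1+d_2}=\tilde\alpha_{d_1}\times\tilde\beta_{d_2}.
\end{equation}
Specializing and taking the central components gives (b).

For (a), let $B_2$ be a point with no marking and $\beta=1$. Then \eqref{fact} gives $\nu^*\spe(\tilde\alpha_d)=\spe(\tilde\alpha_j)\times[\overline{\cU}_{d-j}]$. So the components of $\spe(\tilde\alpha_d)$ with exactly $j$ marked roots add up to the image of $(\spe\alpha)_j\times[\cU_{d-j}]$, as required.

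By Lemma \ref{contact}(c), saturation preserves $\kappa$, and it clearly preserves $\phi$ and $\phi'$. Thus (c) follows from the same properties of specialization on $\cZ_{B,d}$.
\end{proof}

\begin{proposition}\label{compare}
Let $B$ have at least one marked point. Every stable point $P$ of $\cC_k$ is a stable point of some center $\cX_{B,j}$, with
\begin{equation}\label{kappa}
\phi(P)=N(k),\qquad \kappa(P)=a(k)+\codim_{\cC_k}P-\dim B.
\end{equation}
Every stable point of a center arises in this way. The specialization of a cycle on $\cC_k$ as an arc cycle is its specialization in $\cC_k$ plus terms with $\phi>N(k)$.
\end{proposition}

\begin{proof}
On the center we have $\cO_p=\cO_{p_B}$, and $p'$ is the characteristic polynomial of $t$ on $\cO_{p_B}/h(\gamma)$. So $\rho$ identifies the center of $\cY_{k,j}$ with a cylinder in $\cC_k$, whose points are those where $h$ has total order $j$. By (A), every stable point of $\cC_k$ lies in one of these cylinders. Conversely, the arcs of a central point are not contained in $\Sigma$, so they lift to $Y$ and give a point of some $\cY_{k,j}$. Together with Lemma \ref{contact}(a), this matches the stable points.

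Let $P$ be a stable point of $\cC_k$ on which $h$ has order $j$. A point of $\cY_{k,d}$ over $P$ is given by a point of $\cZ_{d-j}$ whose roots are unmarked and whose arcs avoid $\Sigma$. Such points form an open subset of $\cU_{d-j}$. It is exactly the subset that, combined with $P$, lands in $\Omega$. Since $\rho$ is smooth, $\rho^*P$ is reduced and all its generic points lie over $P$. Therefore
$$
\rho^*\alpha=\tilde\alpha_d|_\Omega
$$
for every cycle $\alpha$ on $\cC_k$. Taking $\alpha=P$ and $d=j$, we get \eqref{kappa} from Lemma \ref{contact}(c). The last assertion follows because $\rho^*$ commutes with specialization and $\Omega$ contains all central points with $\phi\le N(k)$.
\end{proof}

Formula \eqref{kappa} shows that $\kappa$ is unchanged when a repeated marked point is deleted. Combined with (A), it also shows that \emph{the order of $h$ is bounded on the central stable points with given $\kappa$ and bounded $\phi$}, uniformly in the field. Everything above applies equally to $Y'$ and $\phi'$.

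\section{Fusion operators and the proof of the theorem}\label{fusion}

We now pass from arc cycles to motives and Hodge structures, and let the divisors $E_i$ act on the result.

Let $W$ be a condition $\phi\le m$ or $\phi=m$, or such a condition on $\phi'$, or one of each. For $c\in\frac1r\ZZ$, consider the arc cycles on $B$ all of whose components satisfy $W$ and $\kappa=c$. They are finite sums. We specialize them by applying $\spe$ and discarding the terms that violate $W$. Let $F^c_B(W)$ be the presheaf of families of such cycles, as in \ref{motives}. We omit $B$ when it is a point with the single marked point $0$.

\begin{lemma}\label{exact}
Let $B_0\subset B$ be a smooth closed subvariety. The sequences
\begin{gather*}
0\to F^c_{B_0}(W)\to F^c_B(W)\to F^c_{B\setminus B_0}(W)\to0,\\
0\to F^c_B(\phi=m)\to F^c_B(\phi\le m)\to F^c_B(\phi\le m-1)\to0
\end{gather*}
are exact locally for proper surjective covers. The same holds for the second sequence with a condition on $\phi'$ added, and with $\phi$ and $\phi'$ exchanged.
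\end{lemma}

\begin{proof}
By Lemma \ref{sp}(c), only surjectivity needs proof. Take a section of the last term over an integral scheme $S$, and let $\alpha$ be its generic value. Let $d_0$ bound the order of $h$ on the cycles of the middle term. By flattening \cite[5.2.2]{RG}, after a proper birational modification of $S$ the closures in $\cZ_{B,d}\times S$ of the components of $\tilde\alpha_d$, for $d\le d_0$, are flat over $S$. Their fibers then form families of cycles on $\cZ_{B,d}$.

Every non-generic point of $S$ is the center of a discrete valuation ring of $\CC(S)$. So Lemma \ref{sp}(a) shows that each fiber is the saturation of its central part. These central parts, with the terms violating the conditions discarded, therefore form a section of the middle term. Its image is the given section, since the two have the same generic value.
\end{proof}

Let $k\in\ZZ_{\ge0}^I$ have support $J$, and let the only marked point be $0$. The first level of $\cC_k$ is a $\Gm^J$-torsor $T_k$ over $E_J^\circ$, of dimension $n$. Write $z^e$ for the presheaf of families of cycles of codimension $e$; it is zero if $e\notin\ZZ$. By Proposition \ref{compare},
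\begin{equation}\label{graded}
F^c(\phi=m)=\bigoplus_{N(k)=m}z^{c-a(k)}(\cC_k).
\end{equation}
Adding a condition $\phi'\le m'$ replaces each $\cC_k$ by an open cylinder. If an open cylinder $X\subset\cC_k$ comes from level $j$ and $e\ge nj$, then by (M2) the pullbacks
\begin{equation}\label{geom}
z^e(X)\to z^e(X\times\Af^{e-nj})\leftarrow M^c(X^{(j)}\times\Af^{e-nj})
\end{equation}
are isomorphisms in $DM$.

From now on $W$ is an upper bound on one or both of $\phi,\phi'$, or a single equality. By Lemma \ref{exact}, \eqref{graded} and \eqref{geom}, the motive $F^c(W)$ is geometric for large $c$. Give $\Af^1$ the constant marked point $0$, and consider the maps
$$
F^c(W)\otimes z(\Af^1,0)\to F^c_{\Af^1}(W)\leftarrow F^{c+1}(W)
$$
given by the exterior product and by $\alpha\mapsto\alpha\times[\Af^1]$. For large $c$ they are isomorphisms on the graded pieces, by (M1) and (M2), and hence isomorphisms. Thus $F^{c+1}(W)\cong F^c(W)(1)[2]$.

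Take the complex vector space underlying $H_*(F^c(W))$, graded by Hodge type and by the parity of the homological degree. Give the classes of type $(-i,-j)$ the bidegree $(i-c+n,\,j-c+n)$. By the isomorphism just constructed, for large $c$ the result depends only on $c$ modulo $\ZZ$. Let $H(W)$ be its direct sum over $c\in\frac1r\ZZ/\ZZ$. This is a finite-dimensional bigraded superspace, and Lemma \ref{exact} gives long exact sequences for it. Writing $\ch$ for the generating function of superdimensions, we have
\begin{equation}\label{Hk}
H(\phi=m)=\bigoplus_{N(k)=m}H_k,\qquad \ch H_k=E(T_k;u,v)\,(uv)^{-a(k)},
\end{equation}
where $H_k$ is the Borel--Moore homology of $T_k$ with shifted grading.

\begin{lemma}\label{M}
With limits taken in each bidegree,
$$
\varprojlim_mH(\phi\le m)=\varprojlim_{m,m'}H(\phi\le m,\ \phi'\le m')=\varprojlim_{m'}H(\phi'\le m').
$$
\end{lemma}

\begin{proof}
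Fix $m$. For each of the finitely many $k$ with $N(k)\le m$, the codimension $\delta$ of $\{\phi'>m'\}$ in $\cC_k$ tends to infinity with $m'$, by (A). By \eqref{geom}, removing this set changes $H_k$ only in bidegrees at most $n-a(k)-\delta$. So in a fixed bidegree the map $H(\phi\le m)\to H(\phi\le m,\phi'\le m')$ is bijective for large $m'$. This gives the first equality, and the second follows by symmetry.
\end{proof}

We denote this common limit by $M$.

Let $P$ be a central stable point over $\CC$, with the single marked point $0$. Let $P_\varepsilon$ be its translate to $t=\varepsilon$. Translation identifies the scheme $\cZ_{\Af^1,d}$ for a moving marked point with the one for a constant marked point, so $[\varepsilon]\mapsto P_\varepsilon$ commutes with specialization. Now give $\Af^1$ the two marked points $0,\varepsilon$. By Lemma \ref{sp}(b), the rule $\alpha\otimes[\varepsilon]\mapsto\alpha\times P_\varepsilon$ defines
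$$
\mu:F^c\otimes z(\Gm,0)\to F^{c+\kappa(P)}_{\Gm}.
$$
Here and below we suppress $W$. The functions $\phi$ and $\phi'$ increase by $\phi(P)$ and $\phi'(P)$ under $\mu$.

Lemma \ref{exact} for $\{0\}\subset\Af^1$ gives a boundary map $\partial:F_{\Gm}\to F[1]$. There is also the usual boundary map $\partial:M^c(\Gm)\to\QQ[1]$. It has a section $\lambda$, because ${\rm Hom}(\QQ,\QQ(1)[2])=0$, and we fix one.

\begin{definition}
The \emph{fusion operator} of $P$ is
$$
\xi_P=\partial\circ\mu\circ(1\otimes\lambda):F^c[1]\to F^{c+\kappa(P)}[1].
$$
Let $e_i\in\ZZ^I$ be the $i$-th basis vector. We write $\xi_i$ for the operator of the generic point of $\cC_{e_i}$, and $\xi'_j$ for the analogous operators defined by $Y'$.
\end{definition}

The same construction can be made with an extra factor $\Af^1$ in the base, so it is compatible with $F^{c+1}\cong F^c(1)[2]$. Thus $\xi_P$ acts on $M$. The operator $\xi_i$ is even, of bidegree $(-a_i,-a_i)$. It maps $H(\phi\le m)$ to $H(\phi\le m+N_i)$ and $H(\phi=m)$ to $H(\phi=m+N_i)$. It commutes with the maps in the long exact sequences, up to sign in the case of the connecting maps.

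\begin{lemma}\label{commute}
Any two fusion operators commute.
\end{lemma}

\begin{proof}
Give $\Af^2$ the marked points $\varepsilon_1,\varepsilon_2$. Let $\beta$ be the arc cycle on $\Af^2$ swept out by $P_{\varepsilon_1}\times P'_{\varepsilon_2}$ for $\varepsilon_1\ne\varepsilon_2$. The components of $\tilde\beta_d$ dominate $\Af^2$ and are invariant under simultaneous translation. Each is therefore the product of $\Af^1$ and an integral scheme dominating the line with coordinate $\varepsilon_1-\varepsilon_2$, and so is flat over $\Af^2$. As in the proof of Lemma \ref{exact}, the fibers of $\tilde\beta$ are saturations. Flat pullback of zero-cycles thus extends the rule $[(\varepsilon_1,\varepsilon_2)]\mapsto P_{\varepsilon_1}\times P'_{\varepsilon_2}$ across the diagonal, compatibly with specialization.

Add the marked point $0$. Lemma \ref{sp}(b) gives a map
$$
\mu_2:F\otimes z(\Gm,0)\otimes z(\Gm,0)\to F_{\Gm^2}.
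$$
The coordinate axes of $\Af^2$ give a $3\times3$ diagram of the sequences of Lemma \ref{exact}. Hence the two iterated boundary maps $F_{\Gm^2}\to F[2]$ satisfy $\partial_2\partial_1=-\partial_1\partial_2$.

The boundary $\partial_1$ along $\{0\}\times\Gm$ can be computed after deleting the diagonal from $\Af^1\times\Gm$. On this open set, the product with $P'_{\varepsilon_2}$ maps the sequence $F\to F_{\Af^1}\to F_{\Gm}$, tensored with $z(\Gm,0)$, to the sequence defining $\partial_1$. Therefore
$$
\partial_2\partial_1\,\mu_2(1\otimes\lambda\otimes\lambda)=\pm\,\xi_{P'}\xi_P,
$$
where the sign is that of $\partial_2\partial_1(\lambda\otimes\lambda)$ computed for $M^c(\Gm^2)$. In the same way $\partial_1\partial_2$ gives $\xi_P\xi_{P'}$, with the opposite sign.
\end{proof}

\begin{lemma}\label{shift}
The operator $\xi_i$ maps $H_k$ to $H_{k+e_i}$, and this map is bijective if $k_i>0$.
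\end{lemma}

\begin{proof}
Consider $\cC=\cC_{(k,e_i)}$ over $\Af^1$ with the marked points $0,\varepsilon$. Its fiber over $0$ is $\cC_{k+e_i}$, and over $\Gm$ it is $\cC_k\times\cC_{e_i}\times\Gm$. Put $e=c-a(k)$. By Proposition \ref{compare}, the restriction of $\xi_i$ to $z^e(\cC_k)$ is computed with the boundary map of
\begin{equation}\label{seq}
z^e(\cC_{k+e_i})\to z^{e+1}(\cC)\to z^{e+1}(\cC|_{\Gm}).
\end{equation}
This proves the first claim.

If $k_i>0$, then $T_k=T_{k+e_i}$, and evaluation at $t=0$ is a smooth map $\cC\to T_k\times\Af^1$. Over $0$ it is the usual projection. Over $\Gm$ the polynomial $g_i$ has the extra factor $t-\varepsilon$. So there the map is the projection to $T_k\times\Gm$, followed by the automorphism $\sigma$ that rescales the $i$-th torus coordinate by $-\varepsilon$.

Multiply everything by $\Af^{e-n}$, and put $T=T_k\times\Af^{e-n}$. Pullback maps the sequence $M^c(T)\to M^c(T\times\Af^1)\to M^c(T\times\Gm)$ to \eqref{seq}. Under \eqref{geom}, the operator $\xi_i$ therefore becomes the endomorphism $\partial\sigma_*(1\otimes\lambda)$ of $M^c(T)$.

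In cohomology, $\lambda$ is the generator of $H^1(\Gm)$ and $\partial$ is the residue. The automorphism $\sigma$ commutes with the projection to $\Gm$ and is the identity over $\varepsilon=-1$. So for $\alpha\in H^*(T)$ the class $\sigma_*\alpha-\alpha$ is a multiple of $\lambda$, and $\sigma_*(\alpha\cup\lambda)=\alpha\cup\lambda$. Hence the endomorphism acts as the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\CC[\xi_i:i\in I]$. We consider $A$-modules graded by parity, by bidegree and by an integer $m$, where $\xi_i$ raises $m$ by $N_i$. If such a module is finitely generated, its Hilbert series is a Laurent polynomial in $u^{1/r},v^{1/r},\zeta$ divided by $\prod_i(1-(uv)^{-a_i}\zeta^{N_i})$. Since all $a_i\ne0$, we may set $\zeta=1$. We denote the result by $\ch$. It is additive and is not affected by shifts of $m$.

By Lemma \ref{shift}, the module $G=\bigoplus_mH(\phi=m)$ is generated by the $H_k$ with $k\in\{0,1\}^I$. Summing the geometric series in \eqref{Hk} gives
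$$
\ch G=E_Y(Z,D;u,v).
$$

We first compare $G$ with $M$. Let $H=\bigoplus_mH(\phi\le m)$, and let $\iota:H\to H$ be the restriction map, which lowers $m$ by one. By the long exact sequences, $K=\ker\iota$ is a quotient of $G$, and the kernel of $G\to K$ is $C={\rm coker}\,\iota$ with reversed parity. Both modules are finitely generated, and $\ch G=\ch K-\ch C$.

Put $K_s=K\cap\iota^sH$, and let $C_s$ be the image of $\ker\iota^s$ in $C$. The map $\iota^s$ induces an isomorphism
$$
C_{s+1}/C_s\cong K_s/K_{s+1}.
$$
The submodules $C_s$ increase from $0$ and exhaust $C$. As $A$ is Noetherian, $C_s=C$ for large $s$. Hence the $K_s$ stabilize to a module $K_\infty$, and
$$
\ch K_\infty=\ch K-\ch C=E_Y(Z,D;u,v).
$$
Filter $M$ by the kernels of the maps $M\to H(\phi\le m-1)$. This filtration is complete in each bidegree. The spaces $H(\phi\le m)$ are finite-dimensional, so the image of $M$ in each of them is the intersection of the images of the $\iota^s$. The associated graded module of $M$ is therefore $K_\infty$.

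The Koszul complex ${\rm Kos}(\xi;M)$ inherits a complete filtration, with associated graded complex ${\rm Kos}(\xi;K_\infty)$. The latter has finite-dimensional homology, because $K_\infty$ is finitely generated. In particular it is acyclic in all large degrees $m$. By completeness, ${\rm Kos}(\xi;M)$ is quasi-isomorphic to its finite-dimensional quotient by a deep step of the filtration. So its homology is finite-dimensional, with character
$$
E_Y(Z,D;u,v)\prod_i\bigl(1-(uv)^{-a_i}\bigr).
$$

By Lemma \ref{commute} we can form ${\rm Kos}(\xi,\xi';M)$. It is obtained from ${\rm Kos}(\xi;M)$ by successively taking the cones of the $\xi'_j$. Each cone keeps the homology finite-dimensional and multiplies its character by $1-(uv)^{-a'_j}$. The character of the homology of ${\rm Kos}(\xi,\xi';M)$ is thus
$$
E_Y(Z,D;u,v)\prod_i\bigl(1-(uv)^{-a_i}\bigr)\prod_j\bigl(1-(uv)^{-a'_j}\bigr).
$$
By Lemma \ref{M}, the same calculation applies with $Y$ and $Y'$ exchanged. Both products are nonzero, so $E_Y=E_{Y'}$. The statement about the elliptic genus follows from \eqref{qzero}.
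\end{proof}

\begin{thebibliography}{AKMW}

\bibitem[AKMW]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki, J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.

\bibitem[Ba]{Ba} V.~Batyrev, \emph{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999), 5--33.

\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, Amer. Math. Soc., 2004.

\bibitem[BL1]{BL1} L.~Borisov, A.~Libgober, \emph{Elliptic genera of toric varieties and applications to mirror symmetry}, Invent. Math. 140 (2000), 453--485.

\bibitem[BL2]{BL2} L.~Borisov, A.~Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003), 319--351. Statement numbers refer to arXiv:math/0007108v1.

\bibitem[BL3]{BL3} L.~Borisov, A.~Libgober, \emph{McKay correspondence for elliptic genera}, Ann. of Math. 161 (2005), 1521--1569.

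\bibitem[Bu]{Bu} N.~Budur, \emph{Loops and mirrors}, arXiv:2611.14110.

\bibitem[BFLN]{BFLN} N.~Budur, J.~Fern\'andez de Bobadilla, Q.~T.~L\^e, H.~D.~Nguyen, \emph{Cohomology of contact loci}, J. Differential Geom. 120 (2022), 389--409.

\bibitem[DL]{DL} J.~Denef, F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999), 201--232.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{The Grinberg--Kazhdan formal arc theorem and the Newton groupoids}, arXiv:1801.01046.

\bibitem[FV]{FV} E.~Friedlander, V.~Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton, 2000.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GP]{GP} S.~Ganatra, D.~Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. 30 (2020), 334--456.

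\bibitem[Hu]{Hu} A.~Huber, \emph{Realization of Voevodsky's motives}, J. Algebraic Geom. 9 (2000), 755--799; corrigendum, ibid. 13 (2004), 195--207.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[RG]{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[SV]{SV} A.~Suslin, V.~Voevodsky, \emph{Relative cycles and Chow sheaves}, in: Ann. of Math. Stud. 143, Princeton, 2000.

\bibitem[Ve1]{Ve1} W.~Veys, \emph{Stringy invariants of normal surfaces}, J. Algebraic Geom. 13 (2004), 115--141.

\bibitem[Ve2]{Ve2} W.~Veys, \emph{Stringy zeta functions for $\QQ$-Gorenstein varieties}, Duke Math. J. 120 (2003), 469--514.

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Ann. of Math. Stud. 143, Princeton, 2000.

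\bibitem[Wae]{Wae} R.~Waelder, \emph{Singular elliptic genus of normal surfaces}, arXiv:0711.4453.

\bibitem[Wan]{Wang} C.-L.~Wang, \emph{$K$-equivalence in birational geometry and characterizations of complex elliptic genera}, J. Algebraic Geom. 12 (2003), 285--306.

\end{thebibliography}

\end{document}
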